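\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}

\newcommand{\on}{\operatorname}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BA}{{\mathbb A}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\Gr}{{\on{Gr}}}
\newcommand{\Fl}{{\on{Fl}}}
\newcommand{\IC}{{\on{IC}}}
\newcommand{\Hom}{\on{Hom}}

\title[The Springer and Mirkovi\'c--Vilonen bases]
{A direct comparison of the Springer and Mirkovi\'c--Vilonen bases for $GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\maketitle

\section{The two bases}

\subsection{Introduction}

An irreducible polynomial representation $V^\lambda$ of $GL_n$ carries two
bases of geometric origin. The Springer basis, due to Braverman and Gaitsgory
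\cite{BG}, is indexed by components of the varieties of partial flags preserved
by a nilpotent operator of Jordan type $\lambda$.\footnote{The operator is not
required to vanish on the subquotients of the flag. That requirement leads to
Ginzburg's basis, which is also treated in \cite{BG} and is not our subject.}
The Mirkovi\'c--Vilonen (MV) basis \cite{MV} is indexed by components of the
intersections of a Schubert cell in the affine Grassmannian with the
semi-infinite orbits. Braverman, Gaitsgory and Vybornov showed that the two
bases are equal \cite[Theorem 1.6]{BGV}. In this note we give a shorter and
more elementary proof of their theorem.

The proof in \cite{BGV} uses Howe duality to bring in a second affine
Grassmannian. It then passes to a Zastava space for $GL_{2n}$ and applies the
computation of its intersection cohomology from \cite{BFGM}. Later work on
these bases, such as \cite{Mu} and \cite{FGMRZ}, takes the theorem as an input,
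and we know of no other proof.

\medskip

Our argument takes place in one smooth projective variety, the variety $X$ of
chains of lattices, whose cohomology is the tensor power $V^{\otimes d}$ of the
vector representation. A component $C$ of the Springer fiber sweeps out a
subvariety $X_C\subset X$, which defines an embedding of the MV model of
$V^\lambda$ into $V^{\otimes d}$. The coordinates of a vector in the Springer
basis are the coefficients of
$v_1^{\otimes\mu_1}\otimes\dots\otimes v_n^{\otimes\mu_n}$ in its images under
these embeddings. Taking this coefficient is integration over an explicit
smooth subvariety $Y\subset X$. Finally, the equations of $Y$ become linear on
$X_C$, so over the semi-infinite orbit the intersection $X_C\cap Y$ is either
empty or a single MV cycle with multiplicity one. Besides cycle classes and
Chern classes, we use only the basic facts of Springer theory and of the
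geometric Satake equivalence recalled in Sects.~\ref{Springer}, \ref{MV}
and~\ref{ring}.

\medskip

Several ingredients are borrowed. The bijection between the two indexing sets,
and the vector bundle that produces it, come from \cite[Sect.~2]{BGV}; we
reprove what we need. The link between lattices and nilpotent matrices goes
back to Lusztig \cite{Lu}. Describing morphisms into a semismall direct image
by components of a fiber is the method of \cite{BM}; see \cite{FKK} for its use
on the affine Grassmannian. The description of the Springer basis by complete
flags is that of De Concini and Kazhdan \cite{DK}, and our
Proposition~\ref{bijections}(a) appears in \cite{FGMRZ}, where the bases of
\cite{DK} and \cite{BG} are matched. The variety $Y$ is the closure of one of
the cycles attached to tensor products by Goncharov and Shen \cite{GS}; such
cycles are compared with pure tensors in general in \cite{BGL}. What we add is
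the comparison of the basis vectors by intersecting $Y$ with $X_C$.

\subsection{Conventions}

As in \cite{BGV}, the ground field $k$ is algebraically closed of
characteristic $0$. We use $\Ql$-sheaves and ignore Tate twists; the proof reads
the same for holonomic D-modules or, over $\mathbb C$, for sheaves in the
classical topology. Varieties are reduced unless we speak of a scheme. If
$\dim T\leq m$, then $H^{2m}_c(T)$ has a basis $\{\delta_D\}$, indexed by the
$m$-dimensional irreducible components $D$ of $T$ and dual to the functionals
$\int_D$.

Put $\CO=k[[t]]$, and let $e_1,\dots,e_n$ be the standard basis of $\CO^n$. Let
$V$ be a $\Ql$-vector space with basis $v_1,\dots,v_n$. (This basis trivializes
the lines by which weight spaces are twisted in \cite{BGV}.) We fix a partition
$\lambda=(\lambda_1\geq\dots\geq\lambda_n\geq0)$ of $d$ and put
$b=\sum_i(i-1)\lambda_i$. By $\mu$ we denote any $n$-tuple of non-negative
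integers with sum $d$, and we write
$$m_i=\mu_1+\dots+\mu_i,\qquad
v_\mu=v_1^{\otimes\mu_1}\otimes\dots\otimes v_n^{\otimes\mu_n}
=v_{w_1}\otimes\dots\otimes v_{w_d}.$$
Thus $w_1\leq\dots\leq w_d$, and $i<w_j$ if and only if $m_i<j$.

\subsection{The Springer basis} \label{Springer}

Let $M=\bigoplus_i\CO/t^{\lambda_i}$, a $d$-dimensional space on which $t$ acts
with Jordan type $\lambda$. The Springer fiber $\Fl$ is the variety of complete
flags $0=F_0\subset\dots\subset F_d=M$ of $\CO$-submodules. Let $\Fl(\mu)$ be
the variety of flags of submodules of dimensions $m_1,\dots,m_n$, and let
$q:\Fl\to\Fl(\mu)$ be the forgetful map, which is surjective.

The symmetric group $\Sigma_d$ acts on the Springer sheaf on $\mathfrak{gl}(M)$,
and hence on its stalk $H^*(\Fl)$ at $t$. We use the following classical facts.

\smallskip

\noindent (i) The variety $\Fl$ is of pure dimension $b$, and
$\rho^\lambda:=H^{2b}(\Fl)$ is the irreducible representation of $\Sigma_d$
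attached to $\lambda$ \cite{Sp,BM}.

\smallskip

\noindent (ii) The ring homomorphism $\Ql[y_1,\dots,y_d]\to H^*(\Fl)$ given by
$y_j\mapsto c_1(F_j/F_{j-1})$ is $\Sigma_d$-equivariant \cite{HS}. (It factors
through the cohomology of the flag variety, which is the global cohomology of
the Springer sheaf.)

\smallskip

\noindent (iii) The map $q^*$ identifies $H^*(\Fl(\mu))$ with the invariants of
$\Sigma_\mu=\prod_i\Sigma_{\mu_i}$ in $H^*(\Fl)$ \cite{BM}.

\smallskip

Put $V^\lambda=(\rho^\lambda\otimes V^{\otimes d})^{\Sigma_d}$. By Schur--Weyl
duality, this is the irreducible $GL(V)$-module with highest weight $\lambda$.
The basis tensors of weight $\mu$ form the $\Sigma_d$-orbit of $v_\mu$, whose
stabilizer is $\Sigma_\mu$. So the weight space $V^\lambda(\mu)$ fits into
isomorphisms
\begin{equation} \label{BG}
V^\lambda(\mu)\xrightarrow{\ \text{coefficient of }v_\mu\ }
(\rho^\lambda)^{\Sigma_\mu}\xleftarrow{\ q^*\ }H^{2b}(\Fl(\mu)).
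\end{equation}
This is the identification of \cite[Sect.~2]{BG}, written on stalks. Let
$\bB^\lambda_{Spr}(\mu)$ be the set of $b$-dimensional components of
$\Fl(\mu)$.\footnote{There may be components of smaller dimension, as for
$\lambda=(1,1)$ and $\mu=(2,0)$. They give no classes in degree $2b$, and have
to be left out in \cite{BGV} as well.} The {\it Springer basis} of
$V^\lambda(\mu)$ is the one that corresponds under \eqref{BG} to the classes
$\delta_D$, $D\in\bB^\lambda_{Spr}(\mu)$.

\subsection{The MV basis} \label{MV}

We only need the closed part $\Gr$ of the affine Grassmannian formed by the
submodules $L\subset\CO^n$ of codimension $d$. The Schubert cell
$\Gr^\lambda=\{L\mid\CO^n/L\simeq M\}$ has dimension $d(n-1)-2b$. Let
$\IC^\lambda$ be the intersection cohomology sheaf of its closure.

The semi-infinite orbit of weight $\mu$ meets $\Gr$ in the set $S(\mu)$ of those
$L$ for which $e_1,\dots,e_i$ generate a submodule of dimension $m_i$ in
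$\CO^n/L$, for every $i$. It is open in the closed set $S(\leq\mu)$ where these
dimensions are at most $m_i$.

By \cite{MV}, the category of spherical perverse sheaves is semisimple, and
global cohomology is a tensor equivalence from it, with the convolution
product, to the category of representations of $GL(V)$. In particular,
$$H^\lambda:=H^*(\Gr,\IC^\lambda)$$
is irreducible with highest weight $\lambda$. The dual group is identified with
$GL(V)$ by means of the case $d=1$, where $\Gr=\BP^{n-1}$: we put
$V=H^*(\BP^{n-1})$, with $v_i$ the $(n-i)$-th power of the hyperplane class.

The weight spaces are described in \cite[Sect.~3]{MV} as follows. The variety
$S(\mu)\cap\Gr^\lambda$ is of pure dimension $r=\sum_i(n-i)\mu_i-b$. For
$\xi\in H^\lambda(\mu)$, the restriction of $\xi$ to $S(\leq\mu)$ is the
extension by zero of a unique class
$$\xi^\circ\in H^{2r}_c(S(\mu)\cap\Gr^\lambda),$$
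and $\xi\mapsto\xi^\circ$ is an isomorphism onto this space. Let
$\bB^\lambda_{MV}(\mu)$ be the set of components of $S(\mu)\cap\Gr^\lambda$. The
{\it MV basis} of $H^\lambda(\mu)$ consists of the vectors $\xi_Z$ with
$\xi_Z^\circ=\delta_Z$, $Z\in\bB^\lambda_{MV}(\mu)$.

\begin{thm}[Braverman--Gaitsgory--Vybornov] \label{main}
There are natural bijections
$\bB^\lambda_{MV}(\mu)\simeq\bB^\lambda_{Spr}(\mu)$, for all $\mu$, and an
isomorphism of $GL(V)$-modules $\Psi:H^\lambda\to V^\lambda$ that takes every
MV basis vector to the corresponding Springer basis vector.
\end{thm}

In particular, $\Psi$ matches the two basis vectors of weight $\lambda$. By
Schur's lemma it is therefore the identification used in \cite{BGV}, which is
normalized on the highest weight line.

\section{The construction}

\subsection{}

Let $X$ be the variety of chains of submodules
$$L_0\subset L_1\subset\dots\subset L_d=\CO^n,\qquad\dim L_j/L_{j-1}=1,$$
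and let $p:X\to\Gr$ send a chain to $L_0$. Choosing $L_{j-1}$ amounts to choosing
a hyperplane in $L_j/tL_j$. So $X$ is a tower of $\BP^{n-1}$-bundles, smooth and
projective of dimension $d(n-1)$.

Let $Y\subset X$ be the subscheme given by the conditions
$$e_i\in L_{m_i},\qquad i=1,\dots,n.$$
It is the zero scheme of a section of the vector bundle
$\bigoplus_i\CO^n/L_{m_i}$, whose rank is $c=\sum_i(d-m_i)=\sum_j(w_j-1)$. At a
point of $Y$ the module $L_{m_i}$ contains $e_1,\dots,e_i$. Hence
$p(Y)\subset S(\leq\mu)$, and $Y^\circ:=Y\cap p^{-1}(S(\mu))$ is open in $Y$.

\begin{lem} \label{Y}
The scheme $Y$ is smooth and irreducible of codimension $c$ in $X$, and
$p:Y^\circ\to S(\mu)$ is an isomorphism.
\end{lem}

\begin{proof}
The equations of $Y$ say that $e_1,\dots,e_{w_j-1}\in L_{j-1}$ for all $j$. Build
the chain downwards from $L_d$. Once $L_j$ is chosen, these vectors lie in
$L_j$, and they are independent modulo $tL_j$ because they are so modulo
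$t\CO^n$. Thus $Y$ is a tower of projective bundles with fibers $\BP^{n-w_j}$.

For a point of $Y$ over $L\in S(\mu)$, comparing dimensions gives
$L_{m_i}=L+\CO e_1+\dots+\CO e_i$. The quotient $L_{m_i}/L_{m_{i-1}}$ is then
cyclic, so it has only one composition series. The inverse of $p$ is therefore
given by
$$L_j=L+\CO e_1+\dots+\CO e_{i-1}+\CO\,t^{m_i-j}e_i,
\qquad m_{i-1}\leq j\leq m_i.$$
\end{proof}

\subsection{}

Let $U\subset M^n$ be the open set of tuples $(u_1,\dots,u_n)$ that generate $M$.
We view them as surjections $u:\CO^n\to M$, $e_i\mapsto u_i$. The group
$\Gamma=\on{Aut}_\CO(M)$ is open in $\on{End}_\CO(M)$, hence connected, and we
have principal $\Gamma$-bundles
$$U\to\Gr^\lambda,\quad u\mapsto\ker u,\qquad\qquad
U\times\Fl\to p^{-1}(\Gr^\lambda),\quad(u,F)\mapsto(u^{-1}(F_j))_j.$$
Every irreducible component $C$ of $\Fl$ is $\Gamma$-stable, and we put
$$X_C=(U\times C)/\Gamma\subset p^{-1}(\Gr^\lambda).$$
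This is a bundle over $\Gr^\lambda$ with fiber $C$, so it has codimension $b$
in $X$.

Let $\Fl^\circ\subset\Fl$ be the open set on which all the modules
$F_{m_i}/F_{m_{i-1}}$ are cyclic (possibly zero). We call $C$
{\it $\mu$-admissible} if it meets $\Fl^\circ$.

\begin{prop} \label{bijections} \hfill

\smallskip

\noindent{\em (a)} The map $C\mapsto q(C)$ is a bijection from the set of
$\mu$-admissible components to $\bB^\lambda_{Spr}(\mu)$, and
$q^*\delta_{q(C)}=\delta_C$ for such $C$.

\smallskip

\noindent{\em (b)} If $C$ is $\mu$-admissible, the scheme $X_C\cap Y^\circ$ is
reduced and irreducible, of codimension $c$ in $X_C$. Otherwise it is empty. The
map $C\mapsto Z_C:=p(X_C\cap Y^\circ)$ is a bijection from the set of
$\mu$-admissible components to $\bB^\lambda_{MV}(\mu)$.
\end{prop}

\begin{proof}
(a) The set $\Fl^\circ$ is the preimage of an open subset of $\Fl(\mu)$. It maps
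isomorphically onto this subset, since the only composition series of a cyclic
module is given by the powers of $t$. A non-cyclic module has infinitely many
composition series. So all other fibers of $q$ have positive dimension, and the
rest of $\Fl(\mu)$ has dimension less than $b$. This gives the bijection. It
also shows that $q_*[C]$ equals $[q(C)]$ for $\mu$-admissible $C$ and vanishes
otherwise, which gives the formula.

(b) The preimage of $Y$ in $U\times\Fl$ is defined by the conditions
$u_i\in F_{m_i}$, which are linear in $u$. The preimage $W$ of $Y^\circ$ is thus
an open subscheme of the vector bundle $\bigoplus_iF_{m_i}$ over $\Fl$, namely
the one on which each $u_i$ generates $F_{m_i}/F_{m_{i-1}}$. Its image in $\Fl$
is $\Fl^\circ$. Hence $W|_C$ is non-empty exactly when $C$ is $\mu$-admissible.
In that case it is reduced and irreducible, of codimension $\sum_i(d-m_i)=c$ in
$U\times C$, and these $W|_C$ are the distinct components of $W$. It remains to
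divide by $\Gamma$. We have $(W|_C)/\Gamma=X_C\cap Y^\circ$, and $p$ identifies
$W/\Gamma$ with $S(\mu)\cap\Gr^\lambda$ by Lemma~\ref{Y}.
\end{proof}

The resulting bijection $Z_C\leftrightarrow q(C)$ is the one of
\cite[Proposition 2.4]{BGV}: the variety $W$ is the fiber of the correspondence
used there over a point of the second Grassmannian.

\subsection{}

The sheaf $\CK=p_*\Ql[d(n-1)]$ is the $d$-th convolution power of the constant
perverse sheaf on $\BP^{n-1}$. So it is a semisimple perverse sheaf, and its
cohomology $H^*(X)$ is the $GL(V)$-module $V^{\otimes d}$.

Let $\Gr'\subset\Gr$ be the complement of the boundary of $\Gr^\lambda$, and put
$X'=p^{-1}(\Gr')$. The cell $\Gr^\lambda$ is closed in $\Gr'$, and
$\IC^\lambda|_{\Gr'}$ is the constant sheaf on it, shifted by $d(n-1)-2b$. Any
other $\IC^\nu$ restricts to zero or to a simple perverse sheaf with a different
support. By semisimplicity and the adjunction between $p^*$ and $p_*$, we get
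$$\Hom(\IC^\lambda,\CK)=\Hom(\IC^\lambda|_{\Gr'},\CK|_{\Gr'})
=H^{2b}_{p^{-1}(\Gr^\lambda)}(X').$$
The cycle class $[X_C]$ lies in the last group. It thus defines a morphism
$\IC^\lambda\to\CK$, and so a map of $GL(V)$-modules
$$\psi_C:H^\lambda\to H^*(X)=V^{\otimes d}.$$
Explicitly, $\psi_C(\xi)$ is the image of $p^*\xi$ under the adjoint morphism
\begin{equation} \label{adjoint}
p^*\IC^\lambda\to\Ql[d(n-1)],
\end{equation}
whose restriction to $X'$ is the cup product with $[X_C]$. Summing over all the
components of $\Fl$, we define a map of $GL(V)$-modules
$$\Psi:H^\lambda\to\rho^\lambda\otimes V^{\otimes d},\qquad
\Psi(\xi)=\sum_C\delta_C\otimes\psi_C(\xi).$$
It does not depend on $\mu$. In Sect.~\ref{proof} we verify two properties of
this map.

\begin{thm} \label{key} \hfill

\smallskip

\noindent{\em (a)} The map $\Psi$ is an isomorphism from $H^\lambda$ onto
$V^\lambda$.

\smallskip

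\noindent{\em (b)} For $\xi\in H^\lambda(\mu)$, the coefficient of $v_\mu$ in
$\psi_C(\xi)$ equals $\int_{Z_C}\xi^\circ$ if $C$ is $\mu$-admissible, and is
zero otherwise.
\end{thm}

\subsection{}

Theorem~\ref{main} follows at once. Let $C$ be $\mu$-admissible. By (a), the
vector $\Psi(\xi_{Z_C})$ lies in $V^\lambda(\mu)$. By (b), the coefficient of
$v_\mu$ in it is $\delta_C$, which equals $q^*\delta_{q(C)}$ by
Proposition~\ref{bijections}(a). In view of \eqref{BG}, this says that
$\Psi(\xi_{Z_C})$ is the Springer basis vector indexed by $q(C)$.

\section{Proof of Theorem \ref{key} and Chern classes} \label{proof}

\subsection{} \label{ring}

We first write the isomorphism $H^*(X)=V^{\otimes d}$ in terms of the classes
$y_j=c_1(L_j/L_{j-1})$. The variety $X$ is the fiber at $0$ of a family over
$\BA^d$, whose fiber at $(x_1,\dots,x_d)$ consists of the chains of
$k[t]$-modules
$$L_0\subset\dots\subset L_d=k[t]^n,\qquad L_j/L_{j-1}\simeq k[t]/(t-x_j).$$
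This family is a tower of $\BP^{n-1}$-bundles, so the cohomology rings of its
fibers form a constant local system. When the $x_j$ are distinct, the fiber is
$(\BP^{n-1})^d$. The tensor structure on the cohomology functor is, by its
definition \cite[Sects.~5 and 6]{MV}, parallel transport to such a fiber
followed by the K\"unneth isomorphism.

The line bundles $L_j/L_{j-1}$ exist on the whole family, and on $(\BP^{n-1})^d$
they are the hyperplane bundles of the factors. Therefore
\begin{equation} \label{cohomology}
\begin{gathered}
H^*(X)=\Ql[y_1,\dots,y_d]/(y_1^n,\dots,y_d^n),\qquad
\int_X\prod_jy_j^{n-1}=1,\\
v_{i_1}\otimes\dots\otimes v_{i_d}=\prod_jy_j^{n-i_j}.
\end{gathered}
\end{equation}
In particular, $\Sigma_d$ acts on $V^{\otimes d}=H^*(X)$ by permuting the $y_j$,
and it preserves the Poincar\'e pairing.

\subsection{}

Let us prove (a). Choose $u\in U$, put $L=\ker u$, and use $u$ to identify
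$p^{-1}(L)$ with $\Fl$. Let $\xi_0\in H^\lambda$ be the extension by zero of the
class of the point $L$ in $H^*_c(\Gr^\lambda)$. Since $X_C$ is a bundle over
$\Gr^\lambda$ with fiber $C$, the description \eqref{adjoint} shows that
$\psi_C(\xi_0)$ is the class of the subvariety $C\subset p^{-1}(L)\subset X$. So
$$\Psi(\xi_0)=\sum_C\delta_C\otimes[C],$$
and this element is non-zero because $X$ is projective.

The Poincar\'e pairing identifies $\rho^\lambda\otimes H^*(X)$ with
$\Hom(H^*(X),\rho^\lambda)$, compatibly with $\Sigma_d$. It takes $\Psi(\xi_0)$
to the map $\eta\mapsto\sum_C\left(\int_C\eta\right)\delta_C$, which is the
degree $2b$ part of the restriction $H^*(X)\to H^*(\Fl)$. This restriction sends
$y_j$ to $c_1(F_j/F_{j-1})$, so it is $\Sigma_d$-equivariant by
Sect.~\ref{Springer}(ii). Hence $\Psi(\xi_0)$ is invariant, that is, it lies in
$V^\lambda$. As $H^\lambda$ is irreducible, it is generated by $\xi_0$, and
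$\Psi$ maps it injectively into $V^\lambda$. As $V^\lambda$ is irreducible too,
(a) follows.

\subsection{}

Let us prove (b). By Lemma~\ref{Y}, the class of $Y$ is the top Chern class of
$\bigoplus_i\CO^n/L_{m_i}$:
$$[Y]=\prod_i\prod_{j>m_i}y_j=\prod_jy_j^{w_j-1}.$$
By \eqref{cohomology}, the integral of $v_{i_1}\otimes\dots\otimes v_{i_d}$ over
$Y$ is then $1$ if $i_j=w_j$ for all $j$, and $0$ otherwise. So the coefficient
of $v_\mu$ in $\psi_C(\xi)$ is $\int_Y\psi_C(\xi)$.

Recall that $p(Y)\subset S(\leq\mu)$, and that on $S(\leq\mu)$ the class $\xi$ is
the extension by zero of $\xi^\circ$. Hence $(p^*\xi)|_Y$ is the extension by
zero of the class $p^*\xi^\circ\in H^*_c(Y',p^*\IC^\lambda)$ from the open subset
$Y'=Y^\circ\cap X'$ of $Y$. Applying the morphism \eqref{adjoint}, we find
$$\int_Y\psi_C(\xi)=\int_{Y'}p^*\xi^\circ\cup[X_C]|_{Y'}.$$
By Proposition~\ref{bijections}(b), the scheme $X_C\cap Y'=X_C\cap Y^\circ$ is
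empty if $C$ is not $\mu$-admissible, and then the integral vanishes. If $C$ is
$\mu$-admissible, this scheme is reduced and has the expected codimension. The
intersection is then generically transverse, so $[X_C]|_{Y'}$ is the cycle class
of $X_C\cap Y^\circ$. Since $p$ maps $X_C\cap Y^\circ$ isomorphically onto $Z_C$
by Lemma~\ref{Y}, we obtain
$$\int_Y\psi_C(\xi)=\int_{X_C\cap Y^\circ}p^*\xi^\circ=\int_{Z_C}\xi^\circ.$$
This proves Theorem~\ref{key}, and with it Theorem~\ref{main}. \qed

\end{document}
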